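# A fault-tolerant quantum dot pillar computer driven by one uniform field and cooled by its own decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a pillar of asymmetric single-electron quantum dots as a quantum computer of unlimited size. The dots are permanently coupled by the dipole-dipole interaction, with its full $1/r^3$ tail, and all of them relax to a bath that may have any finite temperature. The only control is one optical field, uniform along the pillar. Starting from the master equation, we prove an accuracy threshold theorem. A fixed number of dot designs, a fixed fabrication tolerance and a fixed lifetime suffice to run any circuit of $g$ nearest-neighbor gates on $n$ qubits, with $n\,\mathrm{polylog}(ng)$ dots and a time $\mathrm{polylog}(ng)$ per gate. No coupling is switched, nothing is measured or externally reset during the computation, and the initial state is arbitrary. Spontaneous emission, which limits the running time of the original pillar design, here removes the entropy. The constants are not optimized.

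## I. Introduction

A quantum computer is scalable if it can be enlarged without its components having to improve. The threshold theorem [1–4] guarantees this for a machine that can apply gates to chosen qubits, leave the other qubits uncoupled, and supply fresh qubits on demand. In a solid each of these abilities costs control hardware, and many schemes try to do without one or another of them.

Globally driven chains [5,6] dispense with individual addressing. Error correction was added to them in Ref. [7], and thresholds were derived by Kay [8] and by Fitzsimons and Twamley [9], assuming nearest-neighbor interactions and a reset operation. Recent universality results for fixed Ising couplings [10,11] give no threshold. The ring of Menta et al. [12] uses switchable couplings and local measurements. The automaton of Ref. [13] is two-dimensional and needs engineered dissipation and an encoded initial state.

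The strongest programmable result we know is that of Pattison, Haah and Preskill [14]. Their planar processor has a constant number of external wires, and is built from clocked local gates and resets. A logical gate takes a time nearly linear in the size of the chip, or a polylogarithmic time if noiseless classical broadcast wires are added. In another direction, Ben-Or, Gottesman and Hassidim [15] and Shtanko and Sharma [16] showed that natural relaxation can replace reset, provided gates can be applied to individual qubits.

The quantum dot pillar of Sanders, Kim and Holton [17] has permanent couplings and no reset, and its light reaches every dot. Those authors designed a three-qubit register and argued that it is scalable. Two obstacles remain in their design. Every dot needs its own spectral line, so the lines crowd together as the pillar grows. In addition, spontaneous emission bounds the length of a computation.

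In this paper we remove both obstacles. We prove that a pillar with a fixed number of lines computes for an arbitrarily long time, with polylogarithmic overhead in space and time. To our knowledge this is the first threshold theorem for a system with static long-range couplings, a single uniform control field, and no dissipation other than its own thermal noise. Compared with Ref. [14], it needs one dimension instead of two, no wire to any qubit, no switched gates and no resets. As in the fast variant there, the program is broadcast, in our case by the light itself.

## II. Proposed Structure

As in Ref. [17], the pillar is a stack of asymmetric dots with one electron each. The two lowest orbital levels of a dot are $|0\rangle$ and $|1\rangle$. Each dot is grown to one of $K$ designs, and each design has its own transition frequency. A pulse therefore acts in the same way on all dots of one design.

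The stack is divided into *cells* of fixed length. A cell contains $1+Rr$ *active* dots spaced $G$ positions apart. The first is the *data* dot. The others form a *reservoir* of $R$ groups of $r$ dots. The dots between active dots serve as *wires*, and their states are irrelevant.

The computer runs in steps. In the fast stage of a step, gates are carried out through the wires. In the waiting stage, echo pulses decouple the data and wire dots while the reservoir is left to relax. The reservoir groups are used in rotation, so each has $R$ steps in which to cool. A data dot is reset by compressing the polarization of one group into a single dot [18] and swapping with that dot. This is the refrigerator of Refs. [15,16].

The wires reconcile two demands on the nearest-neighbor coupling $J$ and the decay rate $\gamma$. Little must decay during the fast stage, which requires $J/\gamma\gg G^2$. The reservoir dots cannot be echoed while they cool, so their direct coupling must be negligible, which requires $J/\gamma\ll G^3$. The dipolar law leaves room for both.

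Cells come in a fixed number of *types*, grown in a hierarchical pattern. At each level of a concatenated code, the address of a block is spelled out in binary by the types of its constituents. An address written during growth cannot decay, and it can be read again in every step. Self-similar patterns appear in Ref. [9] and labelled blocks in Ref. [7]. We keep the number of types bounded by a fixed-point argument of the kind used for self-simulating automata and tilings [19].

The answer is left on the first dot, which has a line of its own. It can be read by fluorescence from an ensemble of pillars, as proposed in Ref. [17].

## III. Device Model

We take the two-level description of the dots as given, and set $\hbar=1$. The density matrix of $N$ dots obeys

$$\dot\rho=-i\Big[\sum_jH_j(t)+\sum_{i<j}V_{ij},\,\rho\Big]+\sum_j\mathcal D_j\rho, \tag{1}$$

$$H_j=-\tfrac12\omega_jZ_j+E(t)\,(d_jX_j+p_jZ_j),\qquad V_{ij}=\sum_{\mu,\mu'\in\{x,y,z\}}J_{ij}^{\mu\mu'}\sigma_i^\mu\sigma_j^{\mu'}. \tag{2}$$

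Here $d_j$ is the transition dipole and $p_j$ the permanent dipole. The field satisfies $|E(t)|\le E_{\max}$. We make no rotating-wave approximation and do not truncate the coupling.

**Dots.** The nominal parameters $(\bar\omega_k,\bar d_k,\bar p_k)$ of the $K$ designs have distinct positive frequencies and $\bar d_k\neq0$. The true parameters of a dot differ from those of its design by at most $\delta$, in fixed units.

**Coupling.** The barrier widths are chosen so that

$$J^{zz}_{j,j+1}=-J(1+\delta_j),\quad|\delta_j|\le\delta,\qquad\sum_{\mu,\mu'}|J_{ij}^{\mu\mu'}|\le\frac{bJ}{|i-j|^3}. \tag{3}$$

**Noise.** The Lindblad generator $\mathcal D_j$ describes decay at rate $\Gamma_j^\downarrow$, excitation at rate $\Gamma_j^\uparrow$, and pure dephasing. With $\|\cdot\|_\diamond$ the diamond norm, we assume

$$\Gamma_j^\downarrow+\Gamma_j^\uparrow\ge\gamma,\qquad\|\mathcal D_j\|_\diamond\le a\gamma,\qquad\frac{\Gamma_j^\downarrow-\Gamma_j^\uparrow}{\Gamma_j^\downarrow+\Gamma_j^\uparrow}\ge\beta>0. \tag{4}$$

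The last ratio is the thermal polarization, which is positive at every finite temperature. Neither the individual rates nor the fabrication errors need be known.

We use the universal gate set $\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$, where $\mathsf H$ is the Hadamard gate and $\mathsf T=\mathrm{diag}(1,e^{i\pi/4})$.

**Theorem.** *Fix $a,b,\beta>0$ and $0<\epsilon<1$. There are constants $K$ and $M$ such that, for any $K$ nominal designs and any $E_{\max}>0$, there are $\delta>0$ and $\gamma_0>0$ with the following property. Let $\gamma\le\gamma_0$ and $J=M\gamma$.*

*For all $n,g\ge2$ there is a growth sequence of at most $n\,\mathrm{polylog}(ng)$ dots, depending only on $n$ and $g$, that runs every circuit of at most $g$ nearest-neighbor gates on $n$ qubits. That is, for each such circuit there is a field $E(t)$ of duration at most $g\,\mathrm{polylog}(ng)/\gamma$ such that, from every initial state of the pillar, the final excitation probability of the first dot is within $\epsilon$ of the probability that the circuit, applied to $|0\rangle^{\otimes n}$, gives $1$ on its first qubit.*

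None of $K$, $M$, $\delta$, $\gamma_0$ depends on $n$ or $g$. The frequencies may lie in any prescribed band. The condition $J=M\gamma$ is a choice of barrier width, and it needs no fine tuning because Eq. (4) fixes $\gamma$ only within a constant factor.

We first prove a threshold for a simplified circuit model, and then derive that model from Eq. (1).

## IV. An $n$-qubit quantum register: circuit analysis

Consider a line of qubits, called sites, each with a fixed type. In each layer of a circuit a site receives one instruction: idle, $\mathsf H$, $\mathsf T$, reset, control or target. A control at site $j$ goes with a target at $j+1$, and together they perform a CNOT. **Within a layer, the instruction may depend only on the type.** Site 1 has a type of its own. In the last layer it receives the instruction *out*, which does nothing, and all other sites idle. SWAP, Toffoli and reversed CNOT gates can be built exactly from these instructions.

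A *location* is one site, or one CNOT pair, in one layer. A *history* with fault set $F$ is a product of operators, one for each location. At a location in $F$ the operator is arbitrary. Elsewhere it is the ideal gate or, for a reset, one of $|0\rangle\langle0|$ and $|0\rangle\langle1|$. Let $V(C,F)$ be the span of all outputs of such histories of the circuit $C$, on arbitrary inputs.

We shall replace each site of $C$ by a block of sites and each location by a subcircuit, its *rectangle*. The rectangles partition the locations of the new circuit $C'$. A rule will assign to each fault set $F$ of $C'$ a fault set $\hat F$ of $C$. We say that $C'$ *simulates* $C$ if

$$V(C',F)\subseteq V(C,\hat F)\otimes(\text{remainder}). \tag{5}$$

Here each block is identified with a qubit and a remainder by a fixed unitary, and at the end the qubit of the first block is site 1 itself.

Our first simulation shrinks the number of types.

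**Lemma 1.** *Let $k=\lceil\log_2S\rceil$. A circuit with $S$ types is simulated by one with $2k+16$ types and blocks of $k+7$ sites. A location is faulty if its rectangle contains a fault. A layer in which all but $u$ types share one instruction becomes $O((1+u)k^2)$ layers.*

*Proof.* A block has a data site, a spare site, $k$ label sites, and five ports named target, $\mathsf H$, $\mathsf T$, reset and control. The target port comes first and the control port last. The new type of a site is its position in the block together with one bit. On the label sites these bits spell the old type. The two ends of the line get two further types. A layer is performed as follows.

1. Reset every site except the data sites.
2. Flip the label sites whose type bit is 1.
3. Apply in every block the same reversible circuit $\Pi$. It swaps the data into the port named by the instruction for the type now held in the label, or leaves the data alone if that instruction is idle.
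4. Apply $\mathsf H$, $\mathsf T$ and reset to the ports of those names. Apply a CNOT from each control port to the adjacent target port of the next block.
5. Undo $\Pi$.

For *out*, $\Pi$ moves the data to site 1, and stages 4 and 5 are replaced by the final layer. Every instruction depends only on the new type.

The circuit $\Pi$ consists of an unconditional swap and two label-controlled swaps for each exceptional type. With the spare site, a controlled swap takes $O(k)$ Toffoli gates [20], and each takes $O(k)$ layers on a line.

Assign each boundary CNOT to the rectangle on its left. A rectangle without faults applies the ideal instruction to its data, tensored with an operator on the remainder. A fault in another rectangle can reach it only through a target port that holds no data. Expanding each faulty rectangle in product operators gives Eq. (5). ∎

Our second simulation corrects errors. It uses the following standard result [1,3,4].

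For every $t$ there is a stabilizer code with one logical qubit that corrects $t$ errors, for example a concatenated Steane code. It has gadgets of bounded size for error correction, for preparing $|0\rangle$, and for $\mathsf H$, $\mathsf T$ and CNOT. The gadgets use these same operations, measurements and noiseless classical control. Call a block *$e$-close* if it lies in the span of codewords with Pauli errors of weight at most $e$. For a gadget with $f$ faults:

- **(i)** If $f\le t$, error correction leaves any input $f$-close.
- **(ii)** If the input is $e$-close and $e+f\le t$, error correction acts trivially on the logical qubit.
- **(iii)** If the inputs are $e_i$-close and $e=f+\sum_ie_i\le t$, a gate or preparation gadget has the correct logical action and its outputs are $e$-close.

Logical actions refer to the unitary decoder that splits a block into a logical qubit and a remainder, which holds the syndrome and the ancillas. A correct action is the ideal operator tensored with an operator on the remainder. For $e\le t$, being $e$-close is a condition on the remainder alone.

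**Lemma 2.** *There is a constant $Q$ such that a circuit with $S$ types is simulated by one with $QS$ types, blocks of $Q$ sites and rectangles of bounded size. An ordinary location is faulty if its rectangle contains at least two faults. The location* out *is faulty if its rectangle contains any fault.*

*Proof.* Take $t=8$. We first remove measurements and long-range gates, as in Refs. [2,21].

Instead of being measured, a qubit is copied by CNOTs onto five fresh record qubits. Each classically controlled location is given a private register. The register copies all five records of every earlier measurement, takes majorities, and computes its control bit. It then applies the operation conditionally, by controlled swaps as in Lemma 1. This two-round broadcast follows Ref. [22]. Distant qubits are brought together by SWAPs. All ancillas belong to the block and are reset before use.

One fault in the resulting circuit touches at most two qubits. Expand it in Pauli operators, and expand the records in the computational basis, so that their $Z$ errors are only phases.

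- A flip that occurs before the five records are complete leaves all registers reading the same majority. At worst it is one wrong measurement outcome.
- Later flips of records reach at most two of the five copies seen by any register, and are outvoted.
- An error in a private register affects only the one or two qubits of its location.
- An error on a qubit of the original gadget is one fault of that gadget.

Each touched qubit therefore costs at most two faults of the original gadget, and one new fault counts as at most four.

The rectangle of an ordinary location is error correction on each of its blocks, followed by its gadget. For a reset, the gadget discards the old block and prepares $|0\rangle$. The rectangle of *out* is the decoder, arranged to leave the logical qubit on site 1. All rectangles are padded to the same depth. The new type of a site is the old type together with the position in the block, which determines its instruction.

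Call a rectangle good if its location is not faulty. If an ordinary good rectangle receives 4-close inputs, then (i)–(iii) show that it acts correctly and has 4-close outputs.

Suppose instead that one of its blocks comes from a bad rectangle or from the input. Regroup the error correction of that block with the bad rectangle or the input. By (i), the block still enters the gadget $f_i$-close, where $f_i$ counts the faults in that correction. Hence (iii) applies as before. A bad rectangle, with the corrections appended to it, is a sum of products of an operator on its logical qubits and an operator on their remainders. Induction over the layers gives Eq. (5). ∎

We now combine the lemmas. Choose a constant $S_*\ge Q$ such that

$$2\lceil\log_2S\rceil+16\le\sqrt S\qquad\text{for all }S\ge S_*. \tag{6}$$

Start with the ideal circuit on $n$ sites, each of its own type. Its first layer resets all sites, and each later layer performs one gate. Lemma 1 reduces the number of types to $O(\log n)$, at a cost of $O(\log n)$ in width and $O(\log^2n)$ in depth. While the number $S$ of types exceeds $S_*$, apply Lemma 1 again. This costs a factor $S^{O(1)}$ and leaves at most $\sqrt S$ types, so the total cost is $\mathrm{polylog}\,n$. Call the result $C_L$, with $L$ to be chosen.

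Obtain $C_{l-1}$ from $C_l$ by applying Lemma 2 and then Lemma 1. The number of types changes as

$$S_*\ \longrightarrow\ QS_*\ \longrightarrow\ \text{at most }\sqrt{QS_*}\le S_*.$$

Thus $C_0$ has at most $S_*$ types for every $L$. Its pattern of types depends only on $n$ and $L$. Let the constants $B_1$ and $B_2$ bound the numbers of locations in the rectangles of Lemmas 1 and 2 in these rounds, and put $B=B_1B_2$.

We say that $C_0$ is executed with *noise strength* $\eta$ if the final state, including an environment, is a sum $\sum_F\rho_F$ with two properties:

- **(N1)** $\rho_F$ is supported, on both sides, on $V(C_0,F)\otimes(\text{environment})$.
- **(N2)** $\big\|\sum_{F\supseteq U}\rho_F\big\|_1\le\eta^{|U|}$ for every set $U$ of locations.

The operators $\rho_F$ need not be positive, so coherent errors are included.

**Lemma 3.** *Let $\eta\le\eta_0=\min\{1/(16B^2),\,\epsilon/(16B)\}$. Let $L$ be the least integer with $2^{2^L}\ge2|C_L|$, where $|C_L|$ bounds the number of locations. Then the final state of site 1 is within $\epsilon$, in trace norm, of the ideal state of the first qubit.*

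*Proof.* Write a function of $F$ as a multilinear polynomial $f=\sum_Uf_U\prod_{\ell\in U}x_\ell$ in the fault indicators. Put $\|f\|=\sum_U|f_U|\eta^{|U|}$, a weight enumerator in the sense of Ref. [23]. By (N2),

$$\Big\|\sum_Ff(F)\rho_F\Big\|_1\le\|f\|.$$

This norm is multiplicative for functions of disjoint variables. Consider $h$ indicators of disjoint variables, each of norm at most $x\le1/h$. By inclusion-exclusion, the indicator that at least one holds has norm at most $(1+x)^h-1\le2hx$. The indicator that at least two hold has norm at most

$$\sum_{i\ge2}(i-1)\binom hix^i\le\binom h2x^2(1+x)^{h-2}\le2h^2x^2.$$

Let $e_l$ bound the norm of the indicator that an ordinary location of $C_l$ is faulty. Rectangles are disjoint, so

$$e_0=\eta,\qquad e_{l+1}\le2B_2^2(2B_1e_l)^2=8B^2e_l^2,\qquad e_l\le2^{1-2^l}\eta. \tag{7}$$

Let $f$ indicate that some location of $C_L$ is faulty. This event is a union of events on disjoint variables. They concern the ordinary locations of $C_L$, at most $B$ ordinary locations of each lower circuit inside the nested *out* rectangles, and the *out* location of $C_0$. Therefore

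$$\|f\|\le\exp\Big(|C_L|e_L+B\sum_le_l+\eta\Big)-1\le e^{4B\eta}-1\le\epsilon/2.$$

If $f(F)=0$, then Eq. (5) places $V(C_0,F)$ inside $|\psi\rangle\otimes(\text{remainder})$, where $|\psi\rangle$ is the ideal output. By (N1), these terms contribute a multiple $c\sigma$ of the ideal state $\sigma$ of site 1. The other terms have total norm at most $\epsilon/2$. Taking the trace gives $|1-c|\le\epsilon/2$, and the claim follows. ∎

Since $B^L=\mathrm{polylog}(ng)$, the circuit $C_0$ has $n\,\mathrm{polylog}(ng)$ sites and $g\,\mathrm{polylog}(ng)$ layers.

## V. An $n$-qubit quantum register: dynamical analysis

We now show that the pillar executes $C_0$ with noise strength at most $\eta_0$. Each site becomes a cell, and the dots of a location are those of its one or two cells. The design of dot $j$ is the triple

$$(\text{type of its cell},\ \text{position in the cell},\ j\bmod m),$$

so that $K=S_*(1+Rr)Gm$. Each layer becomes one step. The computation is preceded by $R$ idle steps.

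In the fast stage of step number $i$ we aim to apply a unitary $U_\ell$ to each location $\ell$. For a gate, $U_\ell$ is that gate on the data dots and the identity on all other dots. For a reset, $U_\ell$ first acts on reservoir group $i\bmod R$. With $r$ odd, it permutes the basis states so that the $2^{r-1}$ strings of weight below $r/2$ become the strings beginning with 0. It then swaps the first dot of the group with the data dot.

Routing through the wires, we write each $U_\ell$ as $O(G)$ *slots*, with a constant depending only on $R$ and $r$. A slot applies $e^{i\pi ZZ/4}$ to some disjoint *chosen pairs* of neighboring dots, and then applies single-dot gates. It lasts $\pi/4J$. The role of a dot in a slot depends only on its design. The fast stage is followed by a wait of duration $\tau$.

Thresholds are known for weak long-range couplings [24] and for decoupled gates [25]. Here the unwanted couplings are as strong as the wanted ones and are small only on average, while the dissipation must be retained as a resource. We need an estimate that covers this case uniformly in $N$.

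For a sum $\mathcal X=\sum_X\mathcal X_X$ of superoperators, where $\mathcal X_X$ acts on the set $X$ of locations, write $|\mathcal X|=\max_\ell\sum_{X\ni\ell}\|\mathcal X_X\|_\diamond$. Consider a time-dependent generator $\mathcal A+\mathcal V+\mathcal W$ in which:

- each term of $\mathcal A$ is a Lindblad generator on one location;
- each term of $\mathcal V$ is a Lindblad generator on at most two locations;
- each term of $\mathcal W$ is a Hamiltonian generator on at most two locations.

Give each location a switch $s_\ell\in\{0,1\}$. Multiply each term of $\mathcal V$ and $\mathcal W$ by $s_X=\prod_{\ell\in X}s_\ell$, and let $\mathcal G(s)$ be the resulting propagator. A location with $s_\ell=0$ evolves on its own under $\mathcal A$. Let $\Delta_Y$ denote the difference between $s_\ell=1$ and $s_\ell=0$, taken in every variable $\ell\in Y$.

**Lemma 4.** *For $0<\zeta\le1$ and $y>0$ there is $\theta_0>0$ with the following property. Suppose that*

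$$\int|\mathcal V|\,dt\le\frac{\zeta^2}8,\qquad\int(|\mathcal A|+|\mathcal V|+|\mathcal W|)\,dt\le y,\qquad\theta:=\max_t\Big|\int_0^t\mathcal W\,dt'\Big|\le\theta_0.$$

*Then $\|\Delta_Y\mathcal G\|_\diamond\le\zeta^{|Y|}$ for every $Y$ and every setting of the other switches.*

*Proof.* Put $\mathcal S(t)=\int_0^t\mathcal W\,dt'$. Append a unit time interval in which $\mathcal V=-\mathcal W$ equals the final value of $\mathcal S$ and $\mathcal A=0$. This leaves $\mathcal G(s)$ unchanged and returns $\mathcal S$ to zero. It adds at most $\theta$ and $2\theta$ to the first two integrals.

For each setting of the switches, make the unitary change of frame $\rho=e^{\mathcal S}\tilde\rho$, as is usual for rapidly driven systems [26]. The propagator is unchanged, and the generator becomes

$$\tilde{\mathcal L}=\mathcal A+\mathcal V+\sum_{k\ge1}\frac{(-\mathrm{ad}_{\mathcal S})^k}{k!}\Big(\mathcal A+\mathcal V+\frac k{k+1}\mathcal W\Big)=\mathcal A+\sum_Xs_X\mathcal Y_X. \tag{8}$$

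The last form holds because each nested commutator carries the switch of every location it involves.

Suppose the terms of $\mathcal X$ involve at most $h$ locations. Then those of $[\mathcal S,\mathcal X]$ involve at most $h+1$. Counting separately the cases in which a given location belongs to the term of $\mathcal X$ or to the term of $\mathcal S$ gives

$$|[\mathcal S,\mathcal X]|\le2(h+2)\theta|\mathcal X|.$$

The $k$th term of Eq. (8) thus involves at most $k+2$ locations at a time, and has integrated norm at most $(y+2\theta)(2\theta)^k\binom{k+3}3$. With $\lambda=1+1/\zeta\le2/\zeta$, every location $\ell$ satisfies

$$\sum_{X\ni\ell}\lambda^{|X|}\int\|\mathcal Y_X\|_\diamond dt\le\lambda^2\Big(\frac{\zeta^2}8+\theta\Big)+\lambda^2(y+2\theta)\big[(1-2\lambda\theta)^{-4}-1\big]\le1 \tag{9}$$

once $\theta_0$ is small enough.

Extend the last form of Eq. (8) to $s_\ell\in[0,1]$. It is multilinear in $s$, so it is a convex combination of its values at the corners, which are Lindblad generators. All its propagators therefore have diamond norm 1.

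The difference $\Delta_Y\mathcal G$ is the integral of the mixed derivative $\partial_Y\mathcal G$ over a unit cube. By Duhamel's formula, this derivative is a sum over partitions of $Y$, with one insertion of $\partial_I\tilde{\mathcal L}$ for each part $I$. Hence

$$\|\Delta_Y\mathcal G\|_\diamond\le\Omega(Y):=\sum_{\text{partitions of }Y}\ \prod_Iv(I),\qquad v(I)=\sum_{X\supseteq I}\int\|\mathcal Y_X\|_\diamond dt.$$

Equation (9) implies $\sum_{I\ni\ell}\zeta^{-|I|}v(I)\le1$. Fix $\ell\in Y$ and use

$$\Omega(Y)=\sum_{\ell\in I\subseteq Y}v(I)\,\Omega(Y\setminus I),\qquad\Omega(\emptyset)=1.$$

Induction on $|Y|$ gives $\Omega(Y)\le\zeta^{|Y|}$. ∎

We next design the pulses so that Lemma 4 applies to each step.

**Lemma 5.** *Fix $R$, $r$, $\gamma\tau$ and $\zeta$. One can choose $G$, $M$ and $m$, and then for any nominal designs the pulses, $\delta$ and $\gamma_0$, so that each step is the channel $\mathcal G(1,\dots,1)$ of a family satisfying the conclusion of Lemma 4. A location with $s_\ell=0$ undergoes $U_\ell$ followed by single-dot channels. On a data dot this channel is within $a\gamma\tau$ of the identity. On a reservoir dot it is $e^{\tau\mathcal D_j}$ followed by a rotation about $z$.*

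*Proof.* Work in the frame rotating at the nominal frequencies.

*Pulses.* For a time $t_p$ apply

$$E(t)=\sum_{k=1}^K\frac{\alpha_k}{\bar d_kt_p}\cos(\bar\omega_kt+\phi_k). \tag{10}$$

The resonant term rotates design $k$ by the angle $\alpha_k$ about an equatorial axis set by $\phi_k$. Every other term has amplitude $O(1/t_p)$ and a frequency bounded away from zero. One integration by parts shows that these terms change the propagator by $O(1/t_p)$. Fabrication errors add $O(\delta t_p)$.

Three such pulses, which we count as one, give an arbitrary gate on each design. They respect the bound $E_{\max}$ when $t_p$ is large. The small residual rotation of each dot can be generated by a small Hamiltonian over a fictitious time interval. In the interaction picture of the single-dot propagators, the couplings and dissipators have integrated strength $O((J+\gamma)t_p)$ per dot during a pulse. Each pulse is therefore exactly an instantaneous perfect gate, preceded by Lindblad terms of integrated strength per dot

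$$\varepsilon_p=O\big(1/t_p+\delta t_p+(J+\gamma)t_p\big). \tag{11}$$

*Echoes.* We use Hadamard-matrix refocusing [27]. Take a Sylvester-Hadamard matrix with more than $m$ rows, and label $m$ of its nonconstant rows by the residues modulo $m$. Divide each slot, and the wait, into $\nu$ equal cycles. Divide each cycle into equal intervals, one per column. A dot *follows* a row if $X$ pulses hold it flipped in exactly the intervals where that row is $-1$, and restore it at the end of the cycle.

Dot $j$ follows row $j\bmod m$, with two exceptions. In a slot, the right member of a chosen pair follows its partner's row. In the wait, reservoir dots follow the constant row and are never flipped. These assignments depend only on the design. Two dots at distance less than $m-1$ follow orthogonal rows, unless they are a chosen pair or two waiting reservoir dots. The number $P$ of pulses in a step depends only on $R,r,G,m,\nu$.

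Pass to the frame of the perfect pulses and of the free precession at the true frequencies. Nonconstant rows are balanced, so detuning phases cancel over each cycle. Only the waiting reservoir dots keep a rotation about $z$, and this commutes with $\mathcal D_j$.

*Sorting the terms.* Put into $\mathcal A$ the coupling $-JZZ$ of the chosen pairs and all dissipators during the wait. These generate the channels stated in the lemma.

Put into $\mathcal V$ the terms below. The bounds are on integrated strength per location. In the first two, the constants depend only on $a,b,R,r,\gamma\tau$. The constant $C_G$ may also depend on $G$ and $M$.

1. Dissipation in the fast stage. There are $O(G)$ dots for a time $O(G/J)$, which gives $O(G^2/M)$.
2. Couplings between waiting reservoir dots. By Eq. (3) these give $O(J\tau/G^3)=O(M/G^3)$.
3. All other couplings at distance at least $m-1$. These give at most $C_G/m^2$.
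4. The deviations $\delta_j$ on chosen pairs. These give at most $C_G\delta$.
5. The pulse terms. These give at most $C_GP\varepsilon_p$.

The remaining couplings form $\mathcal W$. Their $ZZ$ parts join dots with orthogonal rows, and so integrate to zero over each cycle. Their other parts oscillate at $\omega_i$, $\omega_j$ or $\omega_i\pm\omega_j$. The two dots have different designs, so for small $\delta$ these frequencies exceed a fixed $\omega_*>0$ in magnitude. Such a part integrates to $O(bJ/(\omega_*|i-j|^3))$ between consecutive pulses. Thus

$$\theta\le C_G\big(1/\nu+PJ/\omega_*\big). \tag{12}$$

When $\int|\mathcal V|\,dt\le1$, the total strength $y$ is at most $C_G$, independently of $m$, $\nu$ and the pulses.

Set $M=G^{5/2}$. Items 1 and 2 are then $O(G^{-1/2})$, and we choose $G$ to make their sum at most $\zeta^2/32$. This fixes $y$ and $\theta_0$. Choose $m$ to make item 3 at most $\zeta^2/32$, and $\nu$ to make $C_G/\nu\le\theta_0/2$. This fixes $K$ and $P$.

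Given the designs, take $t_p$ large, then $\delta$ small, and finally $\gamma_0$ small. Items 4 and 5 are then each at most $\zeta^2/32$, and $\theta\le\theta_0$. Lemma 4 applies. ∎

It remains to show that the reservoir supplies the resets. Populations relax at a rate of at least $\gamma$, and coherences at a rate of at least $\gamma/2$. Expanding in Pauli operators shows that $e^{R\tau\mathcal D_j}$ is within $4e^{-R\gamma\tau/2}$, in diamond norm, of the channel that replaces its input by the thermal state.

In that state the excitation probability is at most $(1-\beta)/2$. By Hoeffding's inequality, a thermal group has weight above $r/2$ with probability at most $e^{-\beta^2r/2}$. Therefore $R$ waits followed by the permutation are within $4re^{-R\gamma\tau/2}+2e^{-\beta^2r/2}$ of a channel that prepares the first dot of the group exactly in $|0\rangle$. Define

$$\xi=2a\gamma\tau+2e^{-\beta^2r/2}+4re^{-R\gamma\tau/2}. \tag{13}$$

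Choosing $\gamma\tau$, $r$ and $R$ in this order, we make $\xi\le\eta_0/2$.

Expand each step by inclusion-exclusion as $\sum_Y\Delta_Y\mathcal G$, with $s=0$ outside $Y$. Call the locations of $Y$ *disturbed*. An undisturbed location evolves on its own, as in Lemma 5. If we prescribe that a set $Y$ is disturbed and a set $Y'$ is not, and sum over everything else, we obtain $\Delta_Y\mathcal G$ with $s=0$ on $Y'$ and $s=1$ elsewhere. Its norm is at most $\zeta^{|Y|}$.

For a location $\ell$ of $C_0$, let $\mathcal N(\ell)$ consist of the locations that share a cell with $\ell$, in the same step or in the $R$ preceding steps. Put $c=2(R+1)$. Each $\mathcal N(\ell)$ has at most $c$ members, and each location lies in at most $c$ of these sets. Call $\ell$ *exposed* if a member of $\mathcal N(\ell)$ is disturbed.

If $\ell$ is an unexposed reset, then its group has undergone $R$ waits, and nothing else, since the fast stage $R$ steps earlier. We may move these waits into $\ell$. Different resets use different waits. The map at any unexposed location is then

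$$\Phi_\ell=\Phi_\ell^0+\Phi_\ell^1,\qquad\|\Phi_\ell^1\|_\diamond\le\xi,$$

where $\Phi^0_\ell$ performs exactly the ideal instruction on the data dots. Expand in these two terms. Declare $\ell$ faulty if it is exposed or carries $\Phi_\ell^1$. This defines the operators $\rho_F$. Property (N1) holds, with the reservoir and wire dots as the environment.

To check (N2), fix $U$. Split the sum over $F\supseteq U$ according to the subset $U_1\subseteq U$ of exposed locations. For each $\ell\in U_1$, split it further according to the first disturbed member of $\mathcal N(\ell)$ in some fixed order. There are at most $c^{|U_1|}$ such choices.

Each choice prescribes at least $|U_1|/c$ disturbed locations, some undisturbed locations, and a factor $\Phi^1_\ell$ for every $\ell\in U\setminus U_1$. Everything else is summed freely. The factors $\Phi^1_\ell$ involve only undisturbed locations, which are tensor factors of their steps. The contribution of a choice therefore has norm at most $\zeta^{|U_1|/c}\xi^{|U\setminus U_1|}$, and

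$$\Big\|\sum_{F\supseteq U}\rho_F\Big\|_1\le\big(\xi+c\,\zeta^{1/c}\big)^{|U|}. \tag{14}$$

Take $\zeta=(\eta_0/2c)^c$ in Lemma 5. The noise strength is then at most $\eta_0$, and Lemma 3 gives the accuracy stated in the theorem. A cell has a fixed number of dots. A step lasts $O(G/J)+\tau+3Pt_p$, which is $O(1/\gamma)$ once $\gamma_0Pt_p\le1$. The size and depth of $C_0$ thus give the stated bounds on the number of dots and the duration. Table I shows that each parameter depends only on earlier ones. This proves the theorem. ∎

**Table I.** Order in which the parameters are fixed. None depends on $n$ or $g$.

| Parameter | Purpose |
|---|---|
| $S_*,\ \eta_0$ | Number of cell types and circuit threshold, Eq. (6) and Lemma 3 |
| $\gamma\tau,\ r,\ R$ | Small data error and cold reservoir, Eq. (13) |
| $\zeta$ | Rare disturbances, Eq. (14) |
| $G,\ M=G^{5/2}$ | Fast gates and weak reservoir coupling |
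| $m$, hence $K$ | Weak coupling between dots that share an echo row |
| $\nu$ | Rapid echoes, Eq. (12) |
| $t_p,\ \delta,\ \gamma_0$ | Accurate pulses for the chosen designs, Eqs. (11) and (12) |

## VI. Summary

We have proved that a dipole-coupled quantum dot pillar is scalable in the sense of the threshold theorem. A fixed set of spectral lines and one uniform field suffice for any number of qubits and any number of gates, at any finite temperature and from any initial state. A gate anywhere in the register takes polylogarithmic time. The proof accounts for the dipolar tail, off-resonant driving, finite pulse lengths, fabrication errors, dephasing and relaxation.

The result is an existence theorem within the model of Sec. III. We have assumed single-electron occupancy, two-level dots and independent Markovian baths, and have not derived them from the semiconductor structure. Our proof requires a very large number of designs and a very long lifetime, and we do not claim that the GaAs parameters of Ref. [17] meet these requirements. The clock is also slow, since each step lasts a fixed fraction of the lifetime. What the theorem establishes is that these requirements stop growing with the size of the computation. Reducing them to practical values is the main open problem.
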